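# The hat relation of the multispecies TAZRP from the Knuth relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuniba, Maruyama and Okado proved that their corner transfer matrices satisfy the hat relation of the $n$-species totally asymmetric zero range process. Their proof uses a $q$-deformation and the tetrahedron equation. We give a short proof, for the same operators and all $n$, that uses no outside result. Each vertex acts as a linear substitution that preserves the Knuth relations. The generating series of the corner transfer matrices therefore forms a commuting family, and one differentiation gives the hat relation.

## 1. Introduction

### The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. A local state of the $n$-species totally asymmetric zero range process (TAZRP) is a vector $\alpha\in\mathbb N^n$, and $|\alpha|=\alpha_1+\dots+\alpha_n$. Write $(\gamma,\delta)>(\alpha,\beta)$ if
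$$
(\alpha,\beta)=(\gamma+\varepsilon,\ \delta-\varepsilon),\qquad \varepsilon=(\delta_1,\dots,\delta_{l-1},d,0,\dots,0) \tag{1}
$$
for some $1\le l\le n$ and $1\le d\le\delta_l$. The local Markov matrix $h^{\alpha,\beta}_{\gamma,\delta}$ equals $1$ if $(\gamma,\delta)>(\alpha,\beta)$, equals $-|\beta|$ if $(\gamma,\delta)=(\alpha,\beta)$, and is $0$ otherwise.

Let $F$ have basis $|g\rangle$, $g\in\mathbb N$. Put $\mathbf a^\pm|g\rangle=|g\pm1\rangle$ and $\mathbf k|g\rangle=\delta_{g,0}|g\rangle$, with $|{-1}\rangle=0$. Then
$$
\mathbf k\mathbf a^+=0,\qquad \mathbf a^-\mathbf k=0,\qquad \mathbf a^-\mathbf a^+=1. \tag{2}
$$
A vertex whose west, south, east and north edges have labels $i,j,a,b\in\mathbb N$ has weight
$$
R^{ab}_{ij}=\begin{cases}(\mathbf a^+)^j\,\mathbf k^{\,i-b}\,(\mathbf a^-)^b&\text{if }a+b=i+j\text{ and }b\le i,\\ 0&\text{otherwise.}\end{cases}
$$
Since $\mathbf k^2=\mathbf k$, this is the weight of [KMO2].

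Number rows from the bottom and columns from the left. For $1\le r\le n$, line $r$ goes up column $r$, turns at the *corner* $(r,r)$, and leaves to the right along row $r$. Lines $r<c$ cross at the *vertex* $(r,c)$. This vertex has its own copy of $F$, with operators $\mathbf a^\pm_{r,c},\mathbf k_{r,c}$. For $n=3$ the diagram is

```
                    α3 ┌───→
                       │
          α2+α3 ┌──────┼───→
                │      │
α1+α2+α3 ┌──────┼──────┼───→
         │      │      │
         j1     j2     j3
```

The weight of a labelling of the edges is the tensor product of its vertex weights. Define
$$
X_\alpha(z)=\sum z^{\text{sum of the labels on the right boundary}}\cdot\text{weight},
$$
summed over all labellings in which the edge through the corner $(r,r)$ has label $\alpha_r+\dots+\alpha_n$ for every $r$. Put $X_\alpha=X_\alpha(1)$ and $\hat X_\alpha=X'_\alpha(1)$.

**Theorem** ([KMO2, Theorem 2.3], in the stronger form with spectral parameter). *For all $n\ge1$ and $\alpha,\beta\in\mathbb N^n$,*
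$$
\sum_{\gamma,\delta}h^{\alpha,\beta}_{\gamma,\delta}X_\gamma(z)X_\delta(z)=zX'_\alpha(z)X_\beta(z)-zX_\alpha(z)X'_\beta(z). \tag{3}
$$
*In particular,*
$$
\sum_{\gamma,\delta}h^{\alpha,\beta}_{\gamma,\delta}X_\gamma X_\delta=\hat X_\alpha X_\beta-X_\alpha\hat X_\beta .
$$

It suffices to prove (3) for formal power series in $z$. Indeed, fix $\alpha$ and a basis covector. The first bottom label is $j_1=|\alpha|$. For $c\ge2$, the factor $(\mathbf a^+_{1,c})^{j_c}$ kills the covector once $j_c$ is large. The bottom labels bound all the others. So each row of the matrix $X_\alpha(z)$ has finitely many nonzero entries, all polynomial in $z$, and we may set $z=1$ in (3).

### Previous work

Hat relations are the standard tool for proving matrix product formulas for steady states, going back to [DEHP]. The operators $X_\alpha$ were introduced in [KMO1].

The only proof of the theorem that I know in the literature is that of [KMO2]. It deforms the vertex to the three-dimensional $R$-operator at generic $q$. It imports the tetrahedron equation for that operator [KV] and its boundary eigenvectors [KS], and derives bilinear relations for transfer matrices of rectangular layers. It then sets $q=0$, embeds the triangle in a square, and separates coefficients in the extra Fock spaces. It ends with a subtraction over the poset (1).

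There are also results for a different family of operators, defined by recursion on $n$. A generalized hat relation for them is stated in [KMO3], where the calculation is omitted as "direct but quite lengthy". Kuniba and Okado [KO] prove the Zamolodchikov–Faddeev relations for a $q$-boson version of that family. I know of no derivation of the theorem from these results. The multiline queue arguments of [KMO1, MS] determine the steady state, which concerns traces of products of the $X_\alpha$ and not the operator identity itself.

### What is new

The theorem is due to [KMO2]; the proof given here is new. Its key step is Lemma 1: a vertex is the substitution
$$
(B,A)\longmapsto(\mathbf kA+\mathbf a^-B,\ \mathbf a^+A),
$$
and this substitution preserves the Knuth relations. Sections 2–4 contain the whole proof. They stay at $q=0$ and inside the original triangle, and they use only the relations (2).

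Two ingredients have precedents. Lemma 2 is the classical commutativity of plactic symmetric functions [LS]; we include its short proof, following the induction of Fomin and Greene [FG, Lemma 3.1]. Formulas analogous to (5) and (7) appear in [KO] for the recursive operators.

## 2. Two lemmas on the Knuth relations

Call a list $(x_1,\dots,x_n)$ of elements of a ring a *Knuth list* if
$$
x_e\,[x_d,x_f]=0\quad(d\le e<f),\qquad [x_d,x_f]\,x_e=0\quad(d<e\le f).
$$
These are the relations of [Kn], with words read from right to left. A sublist of a Knuth list is a Knuth list. The relations are homogeneous in each entry, so multiplying an entry by a central element also preserves them.

**Lemma 1 (one vertex).** *Suppose $x_1,\dots,x_n$ commute with $\mathbf a^\pm$ and $\mathbf k$. Let $(B,A)=(x_p,x_{p+1})$, and put*
$$
I=\mathbf kA+\mathbf a^-B,\qquad J=\mathbf a^+A .
$$

*(a) For all $i,j\in\mathbb N$, we have $J^jI^i=\sum_{a,b}R^{ab}_{ij}A^aB^b$.*

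*(b) If $(x_1,\dots,x_n)$ is a Knuth list, it remains one when $(B,A)$ is replaced by $(I,J)$.*

*Proof.* (a) Since $\mathbf a^-\mathbf k=0$, we have $I^i=\sum_{b=0}^i(\mathbf kA)^{i-b}(\mathbf a^-B)^b$. Multiply on the left by $J^j=(\mathbf a^+)^jA^j$.

(b) Sort the required relations by how many of the indices $d,e,f$, counted with multiplicity, lie in $\{p,p+1\}$.

*At most one.* The new relation is a linear combination of old ones.

*All three.* The relations $I[I,J]=[I,J]J=0$ say that $IJ$ commutes with $I$ and $J$. By (2), $IJ=BA$. This commutes with $A$ and $B$ by the old relations, and hence with $I$ and $J$.

*Exactly two.* Let $x$ be the remaining entry, and define
$$
\begin{aligned}
\varphi(Y,Z)&=[x,Y]Z, &\psi(Y,Z)&=Y[x,Z] &&\text{if $x$ comes before $B$},\\
\varphi(Y,Z)&=Y[Z,x], &\psi(Y,Z)&=[Y,x]Z &&\text{if $x$ comes after $A$}.
\end{aligned}
$$
In both cases the old relations are
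$$
\varphi(B,B)=\varphi(A,B)=\varphi(A,A)=\psi(B,A)=0,
$$
and we need the same four with $(I,J)$ in place of $(B,A)$. Expand them, pulling the oscillators out in the order in which they occur. Every term of $\varphi(J,I)$ and $\varphi(J,J)$ vanishes. The other two reduce to
$$
\varphi(I,I)=\mathbf a^-\mathbf k\,\varphi(B,A)=0,\qquad \psi(I,J)=\mathbf k\mathbf a^+\,\psi(A,A)=0.\qquad\blacksquare
$$

**Lemma 2.** *If $(x_1,\dots,x_n)$ is a Knuth list and $E(z)=(1-zx_1)\cdots(1-zx_n)$, then $E(z)E(w)=E(w)E(z)$.*

*Proof.* We use induction on $n$; the cases $n\le1$ are trivial. Let $P$, $Q$, $M$ be the product $E$ without its last factor, without its first factor, and without both, respectively. Put $C=[x_n,x_1]$. The Knuth relations give $P(z)\,C\,Q(w)=C$. Hence, in formal power series,
$$
\begin{aligned}
E(z)E(w)&=P(z)(1-zx_n)(1-wx_1)Q(w)\\
&=P(z)(1-wx_1)(1-zx_n)Q(w)+zwC\\
&=P(z)P(w)\,\bigl(M(z)M(w)\bigr)^{-1}\,Q(z)Q(w)+zwC .
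\end{aligned}
$$
The last line is symmetric in $z$ and $w$ by induction. $\blacksquare$

## 3. The generating series

Let $s_1,\dots,s_n$ be central indeterminates. Put $t_r=s_1\cdots s_r$ and $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$, and define
$$
T(z)=\sum_{\alpha\in\mathbb N^n}t^\alpha X_\alpha(z).
$$

Consider a labelling of nonzero weight, with corner labels $\lambda_1,\dots,\lambda_n$. The condition $b\le i$ at the vertex $(r,r+1)$ gives $\lambda_r\ge\lambda_{r+1}$. So $\lambda_r=\alpha_r+\dots+\alpha_n$ for a unique $\alpha\in\mathbb N^n$, and $t^\alpha=\prod_r s_r^{\lambda_r}$. Also, the right and bottom boundary labels have the same sum. Thus $T(z)$ is a sum over *all* labellings, in which the corner $(r,r)$ has weight $s_r^{\lambda_r}$ and the bottom boundary has weight $z^{j_1+\dots+j_n}$.

We build the diagram one position at a time, taking the rows from top to bottom and each row from right to left. To the edge entering position $(r,c)$ from the west we attach an operator $W_{r,c}$, and to the edge entering from below an operator $U_{r,c}$:
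$$
\begin{gathered}
W_{r,n+1}=1,\qquad U_{r,r}=s_rW_{r,r+1},\\
W_{r,c}=\mathbf k_{r,c}W_{r,c+1}+\mathbf a^-_{r,c}U_{r+1,c},\qquad U_{r,c}=\mathbf a^+_{r,c}W_{r,c+1}\qquad(r<c\le n).
\end{gathered}\tag{4}
$$
Let $u_c=U_{1,c}$ be the operators on the bottom edges.

**Proposition 3.** *We have*
$$
T(z)=(1-zu_n)^{-1}\cdots(1-zu_1)^{-1}, \tag{5}
$$
*and $T(z)T(w)=T(w)T(z)$.*

*Proof.* At every stage, $n$ edges enter the part already built. List their operators from northwest to southeast as $(x_1,\dots,x_n)$. Just before position $(r,c)$ is added, this list is
$$
(U_{r+1,r+1},\dots,U_{r+1,c},\ W_{r,c+1},\ U_{r,c+1},\dots,U_{r,n},\ \underbrace{1,\dots,1}_{r-1}).
$$
We claim that at every stage:

1. the list is a Knuth list;
2. $x_n^{j_n}\cdots x_1^{j_1}$ is the total weight of those labellings of the part already built that have labels $j_1,\dots,j_n$ on the entering edges.

Both statements hold for the initial list $(1,\dots,1)$. Adding the corner $(r,r)$ multiplies the first entry by $s_r$, which preserves both. Adding the vertex $(r,c)$ replaces the adjacent entries $(B,A)=(U_{r+1,c},W_{r,c+1})$ by $(I,J)=(W_{r,c},U_{r,c})$. The old entries involve only earlier vertices, so they commute with the new oscillators. Lemma 1(b) then preserves statement 1, and Lemma 1(a) preserves statement 2.

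The final list is $(u_1,\dots,u_n)$. Statement 2 gives $T(z)=\sum_{j\in\mathbb N^n}z^{|j|}u_n^{j_n}\cdots u_1^{j_1}$, which is (5). By statement 1 and Lemma 2, the inverses of $T(z)$ and $T(w)$ commute. $\blacksquare$

## 4. Proof of the theorem

**Step 1: the dependence on $\alpha$.** The recursion (4) computes the $U_{r,c}$ with $c>r$ and the $W_{r,c}$ with $c>r+1$ without using a corner. So these operators, and in particular $u_2,\dots,u_n$, do not involve $s_1,\dots,s_n$. Along the corners, (4) gives $U_{n,n}=s_n$ and
$$
U_{r,r}=s_r\bigl(\mathbf k_{r,r+1}W_{r,r+2}+\mathbf a^-_{r,r+1}U_{r+1,r+1}\bigr)\qquad(r<n).
$$
Therefore
$$
u_1=\sum_{r=1}^n t_rv_r,\qquad v_r=\mathbf a^-_{1,2}\,\mathbf a^-_{2,3}\cdots\mathbf a^-_{r-1,r}\;\mathbf k_{r,r+1}W_{r,r+2},
$$
where the last two factors are omitted for $r=n$.

The operator $W_{p,p+2}$ involves only columns $\ge p+2$. So, on the copy of $F$ at $(r,r+1)$, the operator $v_r$ acts as $\mathbf k$, and each $v_p$ with $p>r$ acts as $\mathbf a^-$. Hence
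$$
v_pv_r=0\qquad(p>r). \tag{6}
$$
Put $v^\alpha=v_1^{\alpha_1}\cdots v_n^{\alpha_n}$. By (6), $(1-zu_1)^{-1}=\sum_\alpha z^{|\alpha|}t^\alpha v^\alpha$. Comparing coefficients of $t^\alpha$ in (5) gives
$$
X_\alpha(z)=z^{|\alpha|}X_0(z)\,v^\alpha,\qquad X_0(z)=T(z)(1-zu_1). \tag{7}
$$

**Step 2: the case $\beta=0$.** In the rest of this proof all series have argument $z$, and $D=z\,d/dz$. By (7),
$$
DX_0=(DT)(1-zu_1)-(T-X_0).
$$
By Proposition 3, $T$ commutes with $DT$. Multiplying on the left by $T$ therefore gives
$$
T(T-X_0)=(DT)X_0-T(DX_0).
$$
The coefficient of $t^\alpha$ in this identity is
$$
\sum_{\substack{\gamma+\varepsilon=\alpha\\ \varepsilon\ne0}}X_\gamma X_\varepsilon=(DX_\alpha)X_0-X_\alpha(DX_0). \tag{8}
$$

**Step 3: general $\beta$.** Multiply (8) on the right by $z^{|\beta|}v^\beta$.

Take a term on the left, and let $l$ be the largest index with $\varepsilon_l>0$. By (6), $v^\varepsilon v^\beta$ equals $v^{\varepsilon+\beta}$ if $\beta_1=\dots=\beta_{l-1}=0$, and is $0$ otherwise. By (1), this condition says exactly that $(\gamma,\varepsilon+\beta)>(\alpha,\beta)$.

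On the right, (7) gives $(DX_0)\,z^{|\beta|}v^\beta=DX_\beta-|\beta|X_\beta$. We obtain
$$
\sum_{(\gamma,\delta)>(\alpha,\beta)}X_\gamma X_\delta=(DX_\alpha)X_\beta-X_\alpha(DX_\beta)+|\beta|X_\alpha X_\beta .
$$
This is (3). $\blacksquare$

## 5. Complements

Nothing in this section is needed for the theorem.

**Examples.** For $n=2$ we have $u_2=\mathbf a^+$, $v_1=\mathbf k$ and $v_2=\mathbf a^-$. Thus
$$
X_\alpha(z)=z^{|\alpha|}(1-z\mathbf a^+)^{-1}\mathbf k^{\alpha_1}(\mathbf a^-)^{\alpha_2}.
$$
For $n=3$, put $W=\mathbf k_{1,3}+\mathbf a^-_{1,3}\mathbf a^+_{2,3}$. Then
$$
u_3=\mathbf a^+_{1,3},\quad u_2=\mathbf a^+_{1,2}W,\quad v_1=\mathbf k_{1,2}W,\quad v_2=\mathbf a^-_{1,2}\mathbf k_{2,3},\quad v_3=\mathbf a^-_{1,2}\mathbf a^-_{2,3}.
$$
Expanding (7) reproduces Examples 2.1 and 2.2 of [KMO2].

**Why the Knuth relations appear.** Read the occupation number at $(r,c)$ as the number of letters $c$ in row $r$ of a tableau. Then (4) describes Schensted insertion. The operator $U_{r,c}$ adds a letter $c$ to row $r$, and its factor $W_{r,c+1}$ bumps the smallest larger letter into the next row. The link between this vertex and the RSK correspondence is known; see the survey [P].

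**The bilinear identity.** The argument of Step 3 also gives
$$
z^{|\beta|}\sum_{(\gamma,\delta)\ge(\alpha,\beta)}X_\gamma(z)X_\delta(w)=(zw)^{|\beta|}\,\bigl([t^\alpha]\,T(z)T(w)\bigr)\,v^\beta ,
$$
where $[t^\alpha]$ extracts a coefficient. The right side is symmetric in $z$ and $w$, which recovers [KMO2, Proposition 5.5].

**The steady state.** In [KMO2], the matrix product formula is deduced from the hat relation together with a convergence result from [KMO1]. We include the short queueing argument that makes this deduction self-contained too.

**Corollary.** *Let $L\ge2$, let $m_1,\dots,m_n\ge1$, and put $\ell_r=m_r+\dots+m_n$. On configurations with $\sigma_1+\dots+\sigma_L=(m_1,\dots,m_n)$, the weights*
$$
\mathbb P(\sigma)=\operatorname{Tr}(X_{\sigma_1}\cdots X_{\sigma_L})
$$
*have total mass $\prod_r\binom{L-1+\ell_r}{\ell_r}$ and are stationary for the Markov matrix $\sum_{p\in\mathbb Z/L}h_{p,p+1}$.*

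*Proof.* All matrix entries are nonnegative, so we may expand $\sum_\sigma\mathbb P(\sigma)$ as a sum over labellings of the edges by vectors in $\mathbb N^L$. A vertex with labels $\mathbf i,\mathbf j,\mathbf a,\mathbf b$ contributes
$$
\tau=\operatorname{Tr}_F\bigl(R^{a_1b_1}_{i_1j_1}\cdots R^{a_Lb_L}_{i_Lj_L}\bigr).
$$
This vanishes unless $|\mathbf b|=|\mathbf j|$ and $|\mathbf a|=|\mathbf i|$. So in a nonzero term every vector on line $r$ has sum $\ell_r$, and $|\mathbf i|>|\mathbf j|$ at every vertex.

For $i,j,g\in\mathbb N$, exactly one pair $(a,b)$ has $R^{ab}_{ij}|g\rangle\ne0$. It has $b=\min(i,g)$, and the image is $|\max(j,\,g+j-i)\rangle$. The composite of the $L$ maps at a vertex therefore has the form $g\mapsto\max(g_0,\,g+|\mathbf j|-|\mathbf i|)$ with $g_0\in\mathbb N$. This map has exactly one fixed point. Hence, given $\mathbf i,\mathbf j$, exactly one pair $(\mathbf a,\mathbf b)$ has $\tau\ne0$, and for it $\tau=1$.

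The total mass is thus the number of choices of the $n$ bottom vectors, which is the stated product. Only finitely many labellings contribute, so the traces remain finite when one factor carries a hat. Apply the theorem to each of the $L$ bonds. The resulting sum telescopes to zero by cyclicity of the trace. $\blacksquare$
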